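\documentclass[envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{bussproofs}

\newcommand{\nxt}{{\rhd}}
\newcommand{\seq}{\vdash}
\newcommand{\forces}{\Vdash}
\newcommand{\trees}{\mathcal{S}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\V}{\mathbb{V}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\Gup}{\mathrm{G}_{\uparrow}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Mach}{\mathcal{M}}
\newcommand{\lb}{\,{:}\,}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\State}{\mathit{State}}
\newcommand{\Cnt}{\mathit{Count}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\Guard}{\mathit{Guard}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\rl}[3]{{\scriptstyle #1}\;\dfrac{#2}{#3}}

\begin{document}
\pagestyle{plain}
\title{Quantifiers in the Topos of Trees:\\ Sequent Calculus and Its Limits}
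\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Clouston and Gor\'e gave a cut-free sequent calculus for the propositional
logic of the later modality in the topos of trees, and proved that logic
coNP-complete. We determine how far their theorem extends to quantifiers and
the backwards looking box. We give a cut-free calculus with invertible rules,
whose propositional derivations have linear depth. It provides terminating
proof search for the one-variable fragment, which remains coNP-complete, and
for the fragment with propositional quantifiers, which is PSPACE-complete.
Among fragments specified by a relational signature and bounds on the numbers
of variables, no essentially different one is even recursively enumerable.
With an $\omega$-rule our calculus is complete for all of them. The lower
bound also shows that Dummett's predicate logic is undecidable with two
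variables and one unary letter, and that the monadic fragment of the G\"odel
logic $\Gup$ is undecidable.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Program logics often define a predicate in terms of itself. For instance, a
state is safe if it is not an error and its successors are safe one step later:
\[
  \mathit{safe}(x)\;\leftrightarrow\;
  \mathit{ok}(x)\land\nxt\forall y\,(\mathit{step}(x,y)\to\mathit{safe}(y))
\]
Nakano's \emph{later} modality $\nxt$~\cite{Nakano} guards the recursive call,
and the strong L\"ob axiom $(\nxt\varphi\to\varphi)\to\varphi$ is the matching
induction principle. Birkedal et al~\cite{BMSS} showed that such definitions
have unique solutions in the internal logic of the \emph{topos of trees}
$\trees$. A second modality $\Box$, which says that a formula holds at every
stage, is used to recover coinductive reasoning~\cite{CBGB}.

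Clouston and Gor\'e~\cite{CG} studied the propositional fragment of this logic
without $\Box$, which they call $\mathrm{KM}_{lin}$. Their main theorem gives it
a sound and cut-free complete sequent calculus, with terminating proof search
and a coNP-complete validity problem. Their bound on the depth of derivations
is quadratic, and they suggest that linear depth should be achievable. They
close by asking for support for quantifiers and for $\Box$.

We extend their theorem in these directions and show where extension must stop.
Our language has both modalities, quantifiers over an arbitrary object of
$\trees$, and quantifiers over propositions. We give one cut-free calculus $\SQ$
for it. Without quantifiers, the depth of a derivation is at most the number of
connectives. With one individual variable, proof search still has branches of
polynomial length, so validity stays in coNP. With propositional quantifiers and
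no individuals, proof search terminates and validity is PSPACE-complete. Beyond
these two fragments no effective complete calculus exists. Two individual
variables, or one variable of each kind, already make validity $\Pi^0_1$-hard
for a single unary predicate. One infinitary rule then restores completeness.
Thm.~\ref{thm:main} states the full classification.

Two ideas drive the proofs. The first is to compare formulae with labels that
denote truth values. Both rules for implication then introduce a fresh variable
and discard their principal formula, and L\"ob induction becomes a test for
positive cycles in a graph. The second is that the stages at which elements of
an object cease to exist encode a \emph{function} on truth values, which a
formula can apply using only one bound variable. This suffices to simulate a
counter machine. The simulation is intuitionistic and uses neither modality, so
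it also yields new undecidability results for intermediate predicate logics
(Cor.~\ref{cor:other}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From the Topos of Trees to Truth Values}\label{sec:trees}

An object $X$ of $\trees$ is a sequence of sets $X_1,X_2,\ldots$ with
restriction maps $X_{j+1}\to X_j$. It is \emph{constant} if these maps are
identities. We call the indices \emph{worlds}. A \emph{truth value}, that is, a
global element of the subobject classifier $\Omega$, is a downward closed set of
worlds. We identify it with its size, an element of
$\V=\{0,1,2,\ldots,\infty\}$. We put $\infty+k=\infty$ for all $k\in\mathbb{Z}$.

A \emph{signature} $\sigma$ is a set of predicate letters of positive arity,
with or without equality. There are no function symbols. Formulae are given by
\[
\begin{array}{rcl}
 \varphi &::=& p \mid R(x_1,\ldots,x_n)\mid x=y\mid\top\mid\bot\mid
   \varphi\land\varphi\mid\varphi\lor\varphi\mid\varphi\to\varphi\\
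 && {}\mid\nxt\varphi\mid\Box\varphi\mid\forall x\,\varphi\mid
   \exists x\,\varphi\mid\forall p\,\varphi
\end{array}
\]
with $\neg$ and $\leftrightarrow$ defined as usual. We can define
$\exists p\,\varphi$ as $\forall r(\forall p(\varphi\to r)\to r)$, and the
irreflexive implication of~\cite{CG} as $\nxt(\varphi\to\psi)$. A
\emph{sentence} has no free individual variables, but may have free
propositional variables. We write $|\varphi|$ for the length of $\varphi$.

An interpretation in $\trees$ chooses an object $X$, a subobject of $X^n$ for
each $n$-ary letter, and a truth value for each propositional variable. Atoms
and intuitionistic connectives have their Kripke-Joyal semantics, and
\[
\begin{array}{ll}
 j\forces\nxt\varphi & \mbox{iff $i\forces\varphi$ for all $i<j$}\\
 j\forces\Box\varphi & \mbox{iff $i\forces\varphi$ for all $i$}\\
 j\forces\forall x\,\varphi\quad &
    \mbox{iff $i\forces\varphi[d]$ for all $i\le j$ and $d\in X_i$}\\
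 j\forces\exists x\,\varphi & \mbox{iff $j\forces\varphi[d]$ for some $d\in X_j$}\\
 j\forces\forall p\,\varphi & \mbox{iff $j\forces\varphi[v]$ for all $v\in\V$}
\end{array}
\]
where elements are restricted on passing to a smaller world. The last clause is
quantification over $\Omega$, since every element of $\Omega_j$ extends to a
truth value. Elements of $X$ need not extend to larger worlds, so over arbitrary
objects we apply $\Box$ only to sentences. A sentence is \emph{$\trees$-valid}
if every world forces it in every interpretation.

Over a non-empty constant object $\Box$ may be applied to any formula, and the
semantics takes the following form.

\begin{definition}\label{def:structure}
A \emph{structure} is a non-empty set $D$ with a map $D^n\to\V$ for each $n$-ary
letter. Given values for its free variables, a formula has a value
$\val{\varphi}\in\V$. We have $\val{\bot}=0$ and $\val{\top}=\infty$, while
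$\land$, $\lor$, $\forall$, $\exists$ are minimum, maximum, infimum and
supremum. The other connectives act by
\[
 v\to v'=\begin{cases}\infty&\mbox{if }v\le v'\\ v'&\mbox{otherwise}\end{cases}
 \qquad
 \nxt v=v+1
 \qquad
 \Box v=\begin{cases}\infty&\mbox{if }v=\infty\\ 0&\mbox{otherwise}\end{cases}
\]
A sentence is \emph{valid} if its value is always $\infty$.
\end{definition}

Infima in $\V$ are always attained, but suprema need not be. Thus
$\Box\exists x\,Px\to\exists x\,\Box Px$ is not valid, although it holds in
every finite structure.

Arbitrary objects reduce to structures by the presentation of sheaves as
$\Omega$-sets~\cite{FS}. Let $E$ be a new unary letter. Obtain $\varphi^E$ from
$\varphi$ by replacing each $\forall x\,\psi$ by $\forall x(Ex\to\psi)$ and each
$\exists x\,\psi$ by $\exists x(Ex\land\psi)$. In structures we treat $=$ as an
ordinary binary letter. Let $\mathit{Eq}$ be the sentence saying that it is an
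equivalence relation and a congruence for the letters of $\varphi$. Put
$\varphi^*=\Box\mathit{Eq}\to\varphi^E$ if equality occurs in $\varphi$, and
$\varphi^*=\varphi^E$ otherwise.

\begin{lemma}\label{lem:rel}
A sentence $\varphi$ is $\trees$-valid iff $\varphi^*$ is valid.
\end{lemma}
\begin{proof}
Given an interpretation over $X$, let $D$ be the disjoint union of the $X_j$ and
one extra point. Let $E$ be $j$ on $X_j$ and $0$ on the extra point. Let
$R(\bar d)$ be the largest world to which all of $\bar d$ restrict and at which
their restrictions satisfy $R$, or $0$ if there is none. Treat equality in the
same way, except that $d=d$ has value $\infty$. Then $\val{\mathit{Eq}}=\infty$.

Conversely, take a structure, with $\val{\mathit{Eq}}=\infty$ if equality
occurs. Let $X_j=\{d\mid E(d)\ge j\}$, identifying $d$ and $d'$ when equality
occurs and $\val{d=d'}\ge j$. Let $R$ hold of $\bar d$ at $j$ when
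$R(\bar d)\ge j$.

In both cases the elements of $X_j$ are exactly those represented by some $d$
with $E(d)\ge j$. Induction on $\psi$ shows that if $E\ge j$ on $\bar d$, then
$j\forces\psi[\bar d]$ iff $j\le\val{\psi^E[\bar d]}$. For the universal
quantifier, use that $j\le E(d)\to v$ iff $\min(j,E(d))\le v$. \qed
\end{proof}

For $k,l\le\omega$, let $\Lang(\sigma,k,l)$ be the set of sentences over
$\sigma$ with at most $k$ individual variables and at most $l$ bound
propositional variables. Variables may be requantified, and free propositional
variables are not counted. Call $(\sigma,k)$ \emph{degenerate} if no atom other
than $x=x$ can mention an individual. This means that $k=0$, or that $\sigma$
has no letters and either $k=1$ or equality is absent.

\begin{theorem}\label{thm:main}
The $\trees$-validity problem for $\Lang(\sigma,k,l)$ is
\begin{enumerate}
\item coNP-complete if $k\le1$ and $l=0$;
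\item in PSPACE if $(\sigma,k)$ is degenerate, and then PSPACE-complete if
  $l=\omega$;
\item $\Pi^0_1$-hard, and so not recursively enumerable, in every other case.
\end{enumerate}
In cases 1 and 2 it is decided, after a linear translation, by terminating proof
search without backtracking in the cut-free calculus $\SQ$. In all cases
$\varphi$ is $\trees$-valid iff $\varphi^*$ is provable in $\SQ$ with the
$\omega$-rule.
\end{theorem}

The logic of~\cite{CG} is the $\Box$-free part of the case $k=l=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Sequent Calculus $\SQ$}\label{sec:calculus}

In this section we work with structures, so $\Box$ is unrestricted. Sentences
may contain \emph{parameters} $a$, which denote elements of the domain.

A \emph{base} is a sentence that is atomic (this includes $\top$ and $\bot$) or
begins with a quantifier. A \emph{label} is an expression $u+k$, where $u$ is a
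base and $k\in\mathbb{Z}$. Its value is $\val{u}+k\in\mathbb{Z}\cup\{\infty\}$.
We write $u$ for $u+0$, and add integers to labels in the evident way. A
\emph{labelled formula} $t\lb\varphi$, with $t$ a label and $\varphi$ a
sentence, \emph{holds} if $\val{t}\le\val{\varphi}$. It is a \emph{constraint}
if $\varphi$ is a base. When $t=u+k$ we write $s\le t$ for the constraint
$s-k\lb u$.

Labels add no expressive power, since $u+k\lb\varphi$ says
$\Box(\nxt^k u\to\varphi)$ if $k\ge0$, and $\Box(u\to\nxt^{-k}\varphi)$
otherwise.

A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite sets of labelled
formulae. It is \emph{refutable} if, in some structure and for some values of
the variables and parameters, all of $\Gamma$ holds and none of $\Delta$ does.
Thus $\varphi$ is valid iff $\seq\top\lb\varphi$ is not refutable.

The \emph{graph} of a sequent has as vertices $\bot$, $\top$ and the bases in
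its constraints. Its weighted edges and its \emph{marked} vertices are as
follows.
\begin{itemize}
\item A constraint $u+k\lb v$ in $\Gamma$ gives an edge $u\to v$ of weight $k$.
\item A constraint $u+k\lb v$ in $\Delta$ gives an edge $v\to u$ of weight
  $1-k$, and marks $v$.
\item The vertex $\bot$ is marked, and has an edge of weight $0$ to every vertex.
\item The vertex $\top$ has a loop of weight $1$.
\end{itemize}
A sequent is an \emph{axiom} if some marked vertex is reachable from a cycle of
positive weight. Standard path algorithms test this in polynomial time.

\begin{figure}[t]
\centering\small
\[
\begin{array}{c}
\rl{\land\rL}{\Gamma,t\lb\varphi,t\lb\psi\seq\Delta}
   {\Gamma,t\lb\varphi\land\psi\seq\Delta}\qquad
\rl{\land\rR}{\Gamma\seq t\lb\varphi,\Delta\quad\Gamma\seq t\lb\psi,\Delta}
   {\Gamma\seq t\lb\varphi\land\psi,\Delta}\\[14pt]
\rl{\lor\rL}{\Gamma,t\lb\varphi\seq\Delta\quad\Gamma,t\lb\psi\seq\Delta}
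   {\Gamma,t\lb\varphi\lor\psi\seq\Delta}\qquad
\rl{\lor\rR}{\Gamma\seq t\lb\varphi,t\lb\psi,\Delta}
   {\Gamma\seq t\lb\varphi\lor\psi,\Delta}\\[14pt]
\rl{\to\rL}{\Gamma,t\lb\psi\seq\Delta\quad
   \Gamma,j\lb\psi\seq j+1\lb\varphi,\Delta}
   {\Gamma,t\lb\varphi\to\psi\seq\Delta}\qquad
\rl{\to\rR}{\Gamma,j\le t,j\lb\varphi\seq j\lb\psi,\Delta}
   {\Gamma\seq t\lb\varphi\to\psi,\Delta}\\[14pt]
\rl{\nxt\rL}{\Gamma,t-1\lb\varphi\seq\Delta}{\Gamma,t\lb\nxt\varphi\seq\Delta}
\qquad
\rl{\nxt\rR}{\Gamma\seq t-1\lb\varphi,\Delta}{\Gamma\seq t\lb\nxt\varphi,\Delta}
\\[14pt]
\rl{\Box\rL}{\Gamma,t\lb\bot\seq\Delta\quad\Gamma,\top\lb\varphi\seq\Delta}
   {\Gamma,t\lb\Box\varphi\seq\Delta}\qquad
\rl{\Box\rR}{\Gamma\seq t\lb\bot,\top\lb\varphi,\Delta}
   {\Gamma\seq t\lb\Box\varphi,\Delta}\\[20pt]
\rl{\forall\rL}{\Gamma,\theta\lb\varphi[a]\seq\Delta}{\Gamma\seq\Delta}\qquad
\rl{\forall\rR}{\Gamma\seq\theta+1\lb\varphi[a],\Delta}{\Gamma\seq\Delta}\\[14pt]
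\rl{\exists\rL}{\Gamma,\theta\le s\seq\Delta\quad
   \Gamma,s+1\le j,j\lb\varphi[a]\seq\Delta}{\Gamma\seq\Delta}\qquad
\rl{\exists\rR}{\Gamma\seq\theta+1\lb\varphi[a],\Delta}{\Gamma\seq\Delta}\\[14pt]
\rl{\forall^2\rL}{\Gamma,s+1\le\bot\seq\Delta\quad
   \Gamma,j\le s,s\le j,\theta\lb\varphi[j]\seq\Delta}{\Gamma\seq\Delta}\quad
\rl{\forall^2\rR}{\Gamma\seq\theta+1\lb\varphi[j],\Delta}{\Gamma\seq\Delta}
\end{array}
\]
\caption{Rules of $\SQ$. In the $\forall$-, $\exists$- and $\forall^2$-rules,
$\theta$ is $\forall x\,\varphi$, $\exists x\,\varphi$ and $\forall p\,\varphi$
respectively. Some constraint $t\lb\theta$ must belong to $\Gamma$ for a left
rule, and to $\Delta$ for a right rule. Throughout, $j$ is a fresh propositional
variable and $s$ is any label. The parameter $a$ is fresh in $\forall\rR$ and
$\exists\rL$.}
\label{fig:rules}
\end{figure}

Fig.~\ref{fig:rules} gives the rules. The first ten are \emph{static}, and the
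last six are \emph{quantifier rules}. In $\forall\rR$ the label $\theta+1$ names
the smallest world refuting $\theta$, which is the last refuter of~\cite{CG}.
A \emph{proof} of $\varphi$ is a derivation of $\seq\top\lb\varphi$ whose leaves
are axioms. Fig.~\ref{fig:lob} gives an example. The calculus $\SQ^\omega$ has
well-founded derivations and one more rule, for any base $u$:
\[
 \rl{\omega}{\Gamma,u\le s,s\le u\seq\Delta\quad
   \mbox{for all }s\in\{\bot+n\mid n\in\mathbb{N}\}\cup\{\top\}}
   {\Gamma\seq\Delta}
\]

\begin{figure}[t]
\centering
\AxiomC{$j\le\top,\ j\lb p\seq j\lb p$}
\AxiomC{$j\le\top,\ j'\lb p\seq j'\lb p,\ j\lb p$}
\RightLabel{$\nxt\rR$}
\UnaryInfC{$j\le\top,\ j'\lb p\seq j'+1\lb\nxt p,\ j\lb p$}
\RightLabel{${\to}\rL$}
\BinaryInfC{$j\le\top,\ j\lb\nxt p\to p\seq j\lb p$}
\RightLabel{${\to}\rR$}
\UnaryInfC{$\seq\top\lb(\nxt p\to p)\to p$}
\DisplayProof
\caption{The strong L\"ob axiom in $\SQ$. Each leaf has a cycle of weight $1$
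through the marked vertex $p$.}
\label{fig:lob}
\end{figure}

\subsection{Soundness of $\SQ$}

Let $\alpha$ map all bases to $\V$, with $\alpha(\bot)=0$ and
$\alpha(\top)=\infty$, and extend it to labels. It is a \emph{solution} of
$\Gamma\seq\Delta$ if $\alpha(t)\le\alpha(v)$ for every constraint $t\lb v$ in
$\Gamma$, and $\alpha(t)>\alpha(v)$ for every constraint $t\lb v$ in $\Delta$.

\begin{lemma}\label{lem:graph}
A sequent has a solution iff it is not an axiom.
\end{lemma}
\begin{proof}
A map $\alpha$ as above is a solution iff it is finite on marked vertices and
$\alpha(u)+k\le\alpha(v)$ for every edge $u\to v$ of weight $k$. These
inequalities force the value $\infty$ on a positive cycle and on everything
reachable from it. So axioms have no solution.

If the sequent is not an axiom, let $\alpha(u)$ be the supremum of the weights
of walks from $\bot$ to $u$, and let $\alpha$ be $0$ outside the graph. The edge
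inequalities hold, $\alpha\ge0$, and $\alpha(\top)=\infty$. A walk ending at a
marked vertex contains no positive cycle. Hence $\alpha$ is finite on marked
vertices, and $\alpha(\bot)=0$. \qed
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Axioms are not refutable, and the conclusion of a rule is refutable iff some
premise is. Hence every sentence provable in $\SQ^\omega$ is valid.
\end{theorem}
\begin{proof}
A refutation gives a solution $u\mapsto\val{u}$, so axioms are not refutable.

The rules for $\land$ and $\lor$ are immediate. The other static rules express
the following equivalences, for $n\in\mathbb{Z}\cup\{\infty\}$ and $v,v'\in\V$,
with $y\in\V$ as the value of $j$:
\begin{equation}\label{eq:static}
\begin{array}{lcl}
 n\le v\to v' &\mbox{ iff }& n\le v',\mbox{ or some $y$ has }
     y\le v'\mbox{ and }v<y+1\\
 n> v\to v' &\mbox{ iff }& \mbox{some $y$ has }y\le n,\ y\le v\mbox{ and }y>v'\\
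 n\le\nxt v &\mbox{ iff }& n-1\le v\\
 n\le\Box v &\mbox{ iff }& n\le0\mbox{ or }v=\infty
\end{array}
\end{equation}
From left to right, take $y=v'$ in the first line and $y=v'+1$ in the second.
From right to left, the witness in the first line gives $v\le v'$, and the
witness in the second gives $v'<v$ and $v'<n$.

Each premise of a quantifier rule or of $\omega$ contains its conclusion, so it
remains to pass refutations upwards. This is clear for $\omega$ and
$\forall\rL$. For the three right rules, $\val{\theta}$ is finite because
$t\lb\theta$ fails. So $\theta+1\lb\varphi[a]$ fails exactly when
$\val{\varphi[a]}\le\val{\theta}$. This holds for every $a$ if $\theta$ is
existential. If $\theta$ is universal it holds for a suitable $a$ or $j$,
because infima are attained. For $\exists\rL$, either $\val{\theta}\le\val{s}$
or some element gives $\varphi$ a value above $\val{s}$. In the latter case let
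$a$ be that element and $j$ that value. For $\forall^2\rL$, either $\val{s}<0$
or we can give $j$ the value $\val{s}$. \qed
\end{proof}

\subsection{Terminating backward proof search}\label{sec:search}

Fix a sentence $\varphi_0$ without parameters, and let $n=|\varphi_0|$. Search
starts at $\seq\top\lb\varphi_0$ and stops at axioms. At any other leaf it
applies a static rule if it can. Otherwise it applies one of the following
quantifier rule instances, not yet used on the branch, whose side condition is
met. For each $\theta$, regardless of the label $t$, we allow
\begin{itemize}
\item $\forall\rR$ and $\forall^2\rR$ once;
\item $\forall\rL$ and $\exists\rR$ once for each parameter on the branch, where
  a fixed parameter $a_0$ counts as being on every branch;
\item $\exists\rL$ and $\forall^2\rL$ once for each $s$ in a set $\Test(\theta)$
  of labels.
\end{itemize}
Fresh symbols are chosen new to the branch. There are three choices of test sets.

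\begin{description}
\item[One-variable search.] Here $\varphi_0$ has at most one individual variable
and no propositional quantifiers, so all its quantified subformulae are
sentences. Let $U$ consist of these subformulae, the propositional variables of
$\varphi_0$, and $\bot$. For a number $g$ to be fixed below, put
\[
 \Test(\theta)=\{\theta-1\}\cup\{u+g\mid u\in U\}.
\]
\item[Second-order search.] Here $\varphi_0$ has no individual variables. Define
a weight $w$ by $w=1$ on atoms, $w(\nxt\varphi)=w(\varphi)+1$,
$w(\Box\varphi)=w(\varphi)$ and $w(\forall p\,\varphi)=3w(\varphi)$, taking the
maximum at binary connectives. Put
\[
 \Test(\theta)=\{\top\}\cup
 \{u+k\mid u\mbox{ is $\bot$ or a free variable of }\theta,\ |k|<w(\theta)\}.
\]
\item[Infinitary search.] Here $\varphi_0$ is arbitrary, and
$\Test(\theta)=\{\bot+k\mid k\in\mathbb{N}\}\cup\{\top\}$. We also apply $\omega$
once to each base occurring in a constraint. All permitted instances are
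scheduled fairly.
\end{description}

\begin{proposition}\label{prop:linear}
If $\varphi_0$ has no quantifiers, the depth of its derivation by static rules
is at most its number of connectives.
\end{proposition}
\begin{proof}
A static rule removes a connective from its principal formula, and each premise
receives at most one copy of each immediate subformula. \qed
\end{proof}

\begin{proposition}\label{prop:term}
Branches of one-variable search have length $O(n^4)$, independently of $g$.
Second-order search terminates.
\end{proposition}
\begin{proof}
In one-variable search all quantified bases lie in $U$, so there are at most $n$
of them. Each introduces at most $n+2$ parameters. Hence a branch has $O(n^2)$
parameters and $O(n^3)$ applications of quantifier rules. Each of these is
followed by at most $n$ static rules.

In second-order search each quantified base permits finitely many rule
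applications, which introduce instances of its body. Each quantified base is a
subformula of $\varphi_0$ or of such an instance of a longer base. By downward
induction on length, a branch has finitely many quantified bases, and so is
finite. Apply K\"onig's lemma. \qed
\end{proof}

In particular there is a polynomial $b=b(n)$, independent of $g$, that bounds
the number of bases in the constraints of a branch of one-variable search. We
fix $g=(b+1)n$.

\subsection{Cut-free Completeness Without Backtracking}

If a search does not yield a proof, its tree has a \emph{saturated} branch $B$.
This means that $B$ contains no axiom, that each labelled formula on $B$ other
than a constraint is eventually principal, and that every permitted instance is
applied. A solution of $B$ is a common solution of its sequents. Constraints are
never discarded, so a finite $B$ has a solution by Lem.~\ref{lem:graph}. We say
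that $\theta$ is \emph{on the left} (\emph{right}) if some antecedent
(succedent) on $B$ contains a constraint $t\lb\theta$.

To deal with suprema that are not attained, we build a countermodel from a whole
family $(\alpha_i)_{i\in I}$ of solutions of $B$. Its domain consists of the
pairs $(a,i)$, with $a$ a parameter on $B$ and $i\in I$, and
\[
 R((a_1,i_1),\ldots,(a_m,i_m))=\alpha_{i_1}(R(a_1,\ldots,a_m)).
\]
Write $\val{\varphi}_i$ for the value of $\varphi$ when each $a$ denotes $(a,i)$
and each $p$ has value $\alpha_i(p)$.

\begin{lemma}\label{lem:counter}
Suppose that $I\neq\emptyset$ and that every quantified base $\theta$ on $B$
satisfies the following conditions.
\begin{description}
\item[\rm(C0)] Either $I$ is a singleton, or $\theta$ has no parameters and all
the $\alpha_i$ agree on $\theta$ and on its free variables. We write
$\alpha(\theta)$ for the common value.
\item[\rm(C1)] If $\theta=\exists x\,\varphi$ is on the left and
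$m<\alpha(\theta)$ is a natural number, then some antecedent contains a formula
$j\lb\varphi[a]$ with $\alpha_i(j)>m$ for some $i$.
\item[\rm(C2)] If $\theta=\forall p\,\varphi$ is on the left, then for each $i$
the infimum defining $\val{\theta}_i$ is attained at $\alpha_i(s)$ for some
$s\in\Test(\theta)$.
\end{description}
Then $\varphi_0$ is not valid.
\end{lemma}
\begin{proof}
We show by induction on $|\psi|$, for all $i$ at once, that
$\alpha_i(t)\le\val{\psi}_i$ if $t\lb\psi$ is in an antecedent on $B$, and
$\alpha_i(t)>\val{\psi}_i$ if it is in a succedent. The end-sequent then gives
$\val{\varphi_0}_i<\infty$.

If $\psi$ is atomic then $\val{\psi}_i=\alpha_i(\psi)$, and $\alpha_i$ is a
solution. If $\psi$ begins with a connective, then $B$ passes through a premise
of the corresponding static rule. The claim follows from the induction
hypothesis. For $\to$, $\nxt$ and $\Box$ we use~\eqref{eq:static}, with
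$n=\alpha_i(t)$ and $y=\alpha_i(j)$.

Let $\psi$ be a quantified base $\theta$ with body $\varphi$. By (C0),
$\val{\theta}=\val{\theta}_i$ does not depend on $i$. For an individual
quantifier it is the infimum or supremum of $\val{\varphi[a]}_i$ over all $a$
and $i$. Since $t\lb\theta$ is a constraint, it suffices to show that
$\alpha(\theta)\le\val{\theta}$ if $\theta$ is on the left, and
$\val{\theta}\le\alpha(\theta)$ if $\theta$ is on the right.

Suppose $\theta$ is on the right. If it is universal, then $\forall\rR$ or
$\forall^2\rR$ and the induction hypothesis give an instance of $\varphi$ of
value at most $\alpha(\theta)$. If it is existential, then $\exists\rR$ gives
$\val{\varphi[a]}_i\le\alpha(\theta)$ for all $a$ and $i$.

Suppose $\theta$ is on the left. If $\theta=\forall x\,\varphi$, then
$\forall\rL$ gives $\alpha(\theta)\le\val{\varphi[a]}_i$ for all $a$ and $i$. If
$\theta=\exists x\,\varphi$, then (C1) gives $\val{\theta}>m$ for all
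$m<\alpha(\theta)$. If $\theta=\forall p\,\varphi$, take $s$ as in (C2). As
$\alpha_i(s)\ge0$, the branch passes through the second premise of
$\forall^2\rL$ for $s$. There $\alpha_i(j)=\alpha_i(s)$, so
$\alpha(\theta)\le\val{\varphi[j]}_i=\val{\theta}$. \qed
\end{proof}

\begin{theorem}\label{thm:onevar}
One-variable search proves every valid sentence to which it applies.
\end{theorem}
\begin{proof}
Let $B$ be a saturated branch. It is finite, so it has a solution $\alpha$,
which we take to be $0$ on bases outside its constraints. Let $\beta$ be the
largest finite value of $\alpha$ on $U$. Divide the numbers
$\beta+1,\ldots,\beta+g$ into $b+1$ blocks of $n$ consecutive numbers. Some
block $\{c-n,\ldots,c-1\}$ contains no value of $\alpha$, and
$\beta<c\le\beta+g+1$. For $i\in\mathbb{N}$ put
\[
 \alpha_i(u)=\begin{cases}\alpha(u)&\mbox{if }\alpha(u)<c\\
   \alpha(u)+i&\mbox{otherwise.}\end{cases}
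\]
These maps agree on $U$, which gives (C0).

We check that each $\alpha_i$ is a solution. The constraints involving $g$ are
of the forms $\theta\le u+g$ and $u+g+1\le j$ with $\theta,u\in U$, and lie in
antecedents. They remain true, since values on $U$ are fixed and no value
decreases. Every other constraint is $u+k\lb v$ with $|k|\le n$. Indeed, other
labels are introduced with offset $0$ or $1$, and the offset drops by one for
each $\nxt$ removed. If $\alpha(u)$ and $\alpha(v)$ lie on the same side of $c$,
they are shifted equally. If not, they differ by more than $n$, in the same
direction, both before and after the shift. Either way the truth of the
constraint is unchanged.

For (C1), let $\theta=\exists x\,\varphi$ be on the left. If $\alpha(\theta)$ is
finite, consider $\exists\rL$ with $s=\theta-1$. The map $\alpha$ does not solve
the first premise, so $B$ contains $j\lb\varphi[a]$ in an antecedent with
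$\alpha(j)\ge\alpha(\theta)$. If $\alpha(\theta)=\infty$, consider instead
$s=u+g$, where $u\in U$ and $\alpha(u)=\beta$. Again the first premise is
excluded, and now $\alpha(j)\ge\beta+g+1\ge c$. So $\alpha_i(j)\ge i$ for all
$i$. Condition (C2) is vacuous, and Lem.~\ref{lem:counter} applies. \qed
\end{proof}

For second-order search we must show that the test sets are large enough. Let
$\eta$ assign values in $\V$ to finitely many propositional variables. Call
$c\in\mathbb{N}$ \emph{$w$-clear} of $\eta$ if it is at distance at least $w$
from $0$ and from every finite value of $\eta$. Define $\iota_c:\V\to\V$ by
$\iota_c(v)=v$ for $v<c$, and $\iota_c(v)=v+1$ otherwise. If $c$ is $w$-clear
and $|c-c'|=d<w$, then $c'$ is $(w-d)$-clear and $\iota_{c'}\eta=\iota_c\eta$.
Also $\iota_{c'}\le\iota_c$ pointwise when $c'\ge c$.

\begin{lemma}\label{lem:test}
Let $\psi$ have no individual variables, and let $\eta$ be defined on its free
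variables.
\begin{enumerate}
\item If $c$ is $w(\psi)$-clear of $\eta$, then
  $\val{\psi}_{\iota_c\eta}=\iota_c\val{\psi}_\eta$.
\item If $\psi=\forall p\,\varphi$, then the least $y$ minimising
  $\val{\varphi}_{\eta,y}$ is either $\infty$ or not $w(\psi)$-clear of $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove 1 by induction on $\psi$. The map $\iota_c$ is an order embedding that
fixes $0$ and $\infty$. This settles atoms and all connectives except $\nxt$.
For $\psi=\nxt\varphi$, the number $c-1$ is $w(\varphi)$-clear, so
\[
 \val{\psi}_{\iota_c\eta}=\val{\varphi}_{\iota_{c-1}\eta}+1
 =\iota_{c-1}\val{\varphi}_\eta+1=\iota_c(\val{\varphi}_\eta+1).
\]
Let $\psi=\forall p\,\varphi$ and $w=w(\varphi)$, and put $v=\val{\psi}_\eta$
and $v'=\val{\psi}_{\iota_c\eta}$. Suppose $v$ is attained at $y$. Some
$c'\in\{c,c+2w\}$ is $w$-clear of the extended assignment $(\eta,y)$, so
\[
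 v'\le\val{\varphi}_{\iota_{c'}(\eta,y)}=\iota_{c'}(v)\le\iota_c(v).
\]
Suppose $v'$ is attained at $y'$. If $y'\le c-w$, put $c'=c$ and $y=y'$.
Otherwise put $c'=c-2w$ and $y=y'-1$. In both cases $c'$ is $w$-clear of
$(\eta,y)$ and $\iota_{c'}(\eta,y)=(\iota_c\eta,y')$. Hence
$v'=\iota_{c'}\val{\varphi}_{\eta,y}\ge\iota_c(v)$.

For 2, suppose the least minimiser $y$ is finite and $3w$-clear of $\eta$. Then
$c=y-1-w$ is $w$-clear of $(\eta,y-1)$, and $c'=y+w$ is $w$-clear of $(\eta,y)$.
Moreover $\iota_c(\eta,y-1)=\iota_{c'}(\eta,y)$. By 1,
\[
 \iota_c\val{\varphi}_{\eta,y-1}=\iota_{c'}\val{\varphi}_{\eta,y}
 \le\iota_c\val{\varphi}_{\eta,y}.
\]
So $y-1$ is also a minimiser, a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:second}
Second-order search proves every valid sentence to which it applies.
\end{theorem}
\begin{proof}
A saturated branch is finite, so it has a solution. Apply
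Lem.~\ref{lem:counter} to this one solution. Condition (C1) is vacuous, and (C2)
is part 2 of Lem.~\ref{lem:test}. \qed
\end{proof}

\begin{theorem}\label{thm:omega}
Every valid sentence is provable in $\SQ^\omega$.
\end{theorem}
\begin{proof}
Let $B$ be a saturated branch of infinitary search. The $\omega$-rule fixes a
value $\alpha(u)$ for each base $u$ in a constraint of $B$. Extend $\alpha$ by
$\alpha(\top)=\infty$ and by $0$ elsewhere. Each constraint of $B$ occurs in a
sequent in which the values of both its bases have been fixed. That sequent has
a solution, which must agree with $\alpha$ on these bases. So $\alpha$ solves
$B$. For (C1), consider $\exists\rL$ with $s=\bot+m$, whose first premise is
excluded by $m<\alpha(\theta)$. Condition (C2) holds because every element of
$\V$ is the value of a test label. Apply Lem.~\ref{lem:counter} to $\alpha$. \qed
\end{proof}

These proofs apply to any order of rule applications allowed in
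Sec.~\ref{sec:search}, so backtracking is never needed.

\subsection{Complexity}

\begin{theorem}\label{thm:complexity}
Validity is coNP-complete for sentences with at most one individual variable and
no propositional quantifiers. It is PSPACE-complete for sentences with no
individual variables.
\end{theorem}
\begin{proof}
By Thms.~\ref{thm:sound} and~\ref{thm:onevar}, a sentence of the first kind is
not valid iff one-variable search has a branch ending in a non-axiom. Such a
branch has polynomial size by Prop.~\ref{prop:term}, and can be guessed and
checked in polynomial time.

For the second kind, evaluate the universal closure recursively. By
Lem.~\ref{lem:test}, a quantifier $\theta$ need only range over $\infty$ and the
numbers less than $v+w(\theta)$, where $v$ is $0$ or the largest finite value
assigned so far. Since $w(\theta)\le3^{|\theta|}$, all numbers involved have
linearly many bits. So the evaluation runs in polynomial space.

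For hardness, note that $\neg p$ takes exactly the values $0$ and $\infty$, and
that $\land$, $\lor$, $\to$ and $\forall$ behave classically on these values.
Replacing each atom $p$ by $\neg p$ therefore embeds both classical tautologies
and true quantified Boolean formulae. \qed
\end{proof}

This gives all of Thm.~\ref{thm:main} except case 3. In cases 1 and 2, first
replace $x=x$ by $\top$. In case 1, $\varphi^E$ again has at most one individual
variable. In case 2 the individual quantifiers of $\varphi$ are vacuous. We may
then replace $\forall x\,\psi$ by $e\to\psi$ and $\exists x\,\psi$ by
$e\land\psi$, where the new variable $e$ stands for $\exists x\,Ex$. The last
claim of the theorem follows from Lem.~\ref{lem:rel} and
Thms.~\ref{thm:sound} and~\ref{thm:omega}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Limits of Proof Search}\label{sec:limits}

A \emph{machine} $\Mach$ has two counters and states $1,\ldots,m$, two of which
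are the final states \emph{accept} and \emph{reject}. For each non-final state
$i$ and each $Z\subseteq\{1,2\}$, thought of as the set of empty counters, it
specifies a new state $i'$ and increments $\delta_1,\delta_2\in\{-1,0,1\}$, with
$\delta_h\ge0$ for $h\in Z$. It starts in the configuration $(1,0,0)$. These
machines simulate Turing machines~\cite{Minsky}. So acceptance is
$\Sigma^0_1$-complete, and no decidable set contains all rejecting machines and
no accepting one.

Fix a unary letter $P$. For a formula $z$ in which $y$ is not free, put
\[
\begin{array}{ll}
 Sz=\forall y\,(Py\lor(Py\to z))\qquad\qquad & o=\forall y\,Py\\[2pt]
 Fz=\exists y\,(Py\leftrightarrow z) & q=\exists y\,Py
\end{array}
\]
Since $y$ is not free in $Sz$ or $Fz$, these operations can be iterated. We
think of $S$ as a successor on truth values. The value of $Fz$ records how long
an element with $P$-value $z$ continues to exist.

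Let $K=m+4$. We store a configuration in the values of $F$ on a block of $K$
consecutive truth values starting at $z$. For $h\in\{1,2\}$ define
\begin{align*}
 \State_i(z) &= FS^3z\leftrightarrow S^{3+i}z\\
 \Cnt_{h,c}(z) &= FS^hz\leftrightarrow S^{h+m+1+c}z\\
 \Pos_h(z) &= S^{h+m+2}z\to FS^hz\\
 \Conf_{i,c_1,c_2}(z) &= Fz\land FS^Kz\land\State_i(z)\land
     \Cnt_{1,c_1}(z)\land\Cnt_{2,c_2}(z)\\
 \Guard_{i,Z}(z) &= FS^Kz\land\State_i(z)\land
     \textstyle\bigwedge_{h\in Z}\Cnt_{h,0}(z)\land
     \bigwedge_{h\notin Z}\Pos_h(z)\\
 \Next_{i,Z}(z) &= FS^{2K}z\land\State_{i'}(S^Kz)\land
     \textstyle\bigwedge_{h}(FS^{K+h}z\leftrightarrow S^{K+\delta_h}FS^hz)
\end{align*}
The last line is for non-final $i$. For the rejecting state we put
$\Next_{i,Z}(z)=q$. Let $\Step(z)$ be the conjunction of
$\Guard_{i,Z}(z)\to\Next_{i,Z}(z)$ over all $Z$ and all $i$ other than the
accepting state. Finally put
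\[
 \Phi=\Conf_{1,0,0}(o)\land\forall x\,\Step(Px),
 \qquad\qquad\varphi_\Mach=\Phi\to q.
\]
This sentence has two variables and one unary letter. It is \emph{positive},
meaning that it uses only $\land$, $\lor$, $\to$, $\forall$ and $\exists$.

\begin{lemma}\label{lem:run}
If $\Mach$ rejects, then $\varphi_\Mach$ and $\varphi_\Mach^E$ are provable in
intuitionistic predicate logic. If $\Mach$ does not accept, then $\varphi_\Mach$
is $\trees$-valid.
\end{lemma}
\begin{proof}
The following are provable intuitionistically, as are their relativisations to
$E$:
\begin{equation}\label{eq:principles}
\begin{array}{ll}
 z\to Sz\qquad &
 (z\leftrightarrow z')\to(Sz\leftrightarrow Sz')\land(Fz\leftrightarrow Fz')\\[2pt]
 Fz\land z\to q\qquad &
 Fz\land\forall x\,\Step(Px)\to\Step(z)
\end{array}
\end{equation}
For the last, take a witness $x$ with $Px\leftrightarrow z$ and replace
equivalents in $\Step(Px)$. The derivation below is propositional from instances
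of~\eqref{eq:principles}, so it also relativises, and is sound in $\trees$.

Let $z_t=S^{Kt}o$. We claim that if $\Mach$ is in configuration $(i,c_1,c_2)$ at
time $t$, then $\Phi$ implies $\Conf_{i,c_1,c_2}(z_t)$. This is clear for $t=0$.
Assume it for $t$, where $i$ is not the accepting state, and let
$Z=\{h\mid c_h=0\}$. From $Fz_t$ we get $\Step(z_t)$. For $h\notin Z$, the
formula $\Cnt_{h,c_h}(z_t)$ implies $\Pos_h(z_t)$, by $z\to Sz$. So we have
$\Guard_{i,Z}(z_t)$, and hence $\Next_{i,Z}(z_t)$. If $i$ is the rejecting
state, this is $q$, which proves the first statement. Otherwise
\[
 FS^hz_{t+1}\;\leftrightarrow\;S^{K+\delta_h}FS^hz_t
 \;\leftrightarrow\;S^{h+m+1+c_h+\delta_h}z_{t+1},
\]
which is $\Cnt_{h,c_h+\delta_h}(z_{t+1})$. The other conjuncts of
$\Conf(z_{t+1})$ occur in $\Conf(z_t)$ or $\Next_{i,Z}(z_t)$. This proves the
claim.

If $\Mach$ runs forever, then $\Phi$ implies $Fz_t$ for every $t$, so
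$\Phi\land z_t\to q$ is $\trees$-valid for every $t$. Now
$v\lor(v\to v')\ge v'+1$ for all $v,v'\in\V$, so $Sz$ has value at least
$\val{z}+1$. Hence each world forces some $z_t$, and so forces $\Phi\to q$. \qed
\end{proof}

\begin{lemma}\label{lem:accept}
If $\Mach$ accepts, then $\varphi_\Mach^E$ has a finite value in some finite
structure.
\end{lemma}
\begin{proof}
Let the run be $(i_t,c_{1,t},c_{2,t})$ for $0\le t\le T$, and put
$N=(K+1)(T+1)$. On $D=\{0,\ldots,N\}$ define, for $t\le T$ and $h\in\{1,2\}$,
\[
 f(Kt+h)=Kt+h+m+1+c_{h,t},\qquad f(Kt+3)=Kt+3+i_t,
\]
and put $f=\infty$ elsewhere. Always $f(d)>d$. Since $c_{h,t}\le T$, all finite
values of $f$ are at most $N$. Let $P(d)=d$ and $E(d)=f(d)$. We evaluate
relativised formulae, and write $S$ and $F$ also for the induced maps on $\V$.
Direct calculation gives $\val{o}=0$, $\val{q}=N$ and
\begin{equation}\label{eq:SF}
\begin{array}{ll}
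 S(v)=v+1\mbox{ for }v<N,\qquad & S(v)\ge v+1\mbox{ for all }v,\\[2pt]
 F(v)=f(v)\mbox{ for }v\le N, & F(v)=N\mbox{ for }v>N.
\end{array}
\end{equation}
We use only these facts from now on. They give $\Conf_{1,0,0}(0)=\infty$. We
show that $\Guard_{i,Z}(v)\le\Next_{i,Z}(v)$ for all $v\in\V$ and all relevant
$i$ and $Z$. It follows that $\Phi$ has value $\infty$, and $\varphi_\Mach$ has
value $N$.

Put $v^*=\min(v+K,N)$. By~\eqref{eq:SF} we have $F(u)\ge\min(u,N)$ for all $u$.
So $q$, $FS^{2K}(v)$, and both sides of each biconditional in $\Next_{i,Z}(v)$
are at least $v^*$. For $S^{K+\delta_h}FS^h(v)$ this uses $h+\delta_h\ge0$.
Therefore $\Next_{i,Z}(v)\ge v^*$.

If $v+K>N$, then $\Guard_{i,Z}(v)\le FS^K(v)=N=v^*$, and we are done. So let
$v+K\le N$. Each of $\State_i(v)$, $\Cnt_{h,0}(v)$ and $\Pos_h(v)$ compares a
value of $f$ with a number that is at most $v+K$. It is therefore either
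$\infty$ or at most $v^*$. We are done unless all such conjuncts of the guard
are $\infty$.

In that case $f(v+3)=v+3+i$ with $i\le m$. By the definition of $f$, this forces
$v=Kt$ and $i=i_t$ for some $t\le T$. The counter tests then force
$Z=\{h\mid c_{h,t}=0\}$. As $i$ is not the accepting state, $t<T$ and $i$ is not
final. We have $FS^{2K}(v)=f(K(t+2))=\infty$. The biconditionals of
$\Next_{i,Z}(v)$ hold exactly, because block $t+1$ stores the next
configuration. So $\Next_{i,Z}(v)=\infty$. \qed
\end{proof}

\begin{theorem}\label{thm:hard}
Validity in the internal logic of $\trees$ is $\Pi^0_1$-hard for sentences
without $\Box$ in each of the following languages:
\begin{enumerate}
\item one unary letter and two individual variables;
\item one unary letter, one individual variable and one propositional variable;
\item equality, no letters, and two individual variables;
\item no individuals, one propositional variable, and one variable of type
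  $\Omega\to\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we give a sentence that is valid in $\trees$ iff $\Mach$ does not
accept. For 1 it is $\varphi_\Mach$, by Lems.~\ref{lem:rel},
\ref{lem:run} and~\ref{lem:accept}.

For 2, replace $\forall x\,\Step(Px)$ by $\forall r\,\Step(r)$. The last
principle of~\eqref{eq:principles} becomes an instantiation. The proof of
Lem.~\ref{lem:accept} already treats all $v\in\V$.

For 3, substitute $\forall y(x=y\lor\neg\,x=y)$ for $Px$, and symmetrically for
$Py$. Substitution preserves $\trees$-validity. If $\Mach$ accepts, take two
copies of each element $d$ of the structure of Lem.~\ref{lem:accept}, and let
$E$ be $f(d)+1$ on both. Let equality be $\infty$ on the diagonal, $d+1$ between
the two copies of $d$, and $0$ otherwise. Then $\mathit{Eq}$ has value $\infty$,
and the relativised substitute for $P$ has value $d+1$ on the copies of $d$. So
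we have duplicated the old structure and added $1$ to every value. This map
commutes with the positive operations, so the sentence has value $N+1$.

For 4, take the sentence from 2 with $S=\nxt$, $o=\bot$ and $q=F\top$, where $F$
is now a universally quantified variable of type $\Omega\to\Omega$. Equality on
$\Omega$ is bi-implication, so~\eqref{eq:principles} still holds, and the proof
of Lem.~\ref{lem:run} goes through. If $\Mach$ accepts, define $F$ on $\V$
by~\eqref{eq:SF}. Then $\min(F(v),j)$ depends only on $\min(v,j)$, for each $j$.
So $F$ defines an arrow $\Omega\to\Omega$, and the proof of
Lem.~\ref{lem:accept} applies. \qed
\end{proof}

This completes the proof of Thm.~\ref{thm:main}. In its case 3, either $\sigma$
has a letter $R$, with $k\ge2$ or with $k,l\ge1$, or $\sigma$ has equality and
$k\ge2$. Parts 1--3 cover these possibilities, reading $Px$ as $R(x,\ldots,x)$.
Part 4 shows that the PSPACE fragment also cannot be raised by one type level.

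Over constant objects the boundary moves by exactly one unary letter, since $E$
is no longer supplied by the object.

\begin{theorem}\label{thm:constant}
Let $\sigma$ lack equality, and allow unrestricted use of $\Box$. Validity of
$\Lang(\sigma,k,l)$ over non-empty constant objects is decidable if $k=0$, if
$(k,l)=(1,0)$, if $\sigma$ has at most one letter and $k=1$, or if $\sigma$ has
at most one letter and it is unary. Otherwise it is $\Pi^0_1$-hard.
\end{theorem}
\begin{proof}
The first two cases follow from Thm.~\ref{thm:complexity}. In the next two there
is in effect one unary letter $P$. Individual quantifiers are then infima and
suprema over the non-empty set $W\subseteq\V$ of values of $P$. By induction on
$\varphi$, the relation $v=\val{\varphi}$ is first-order definable in
$(\V,<,W)$, uniformly in $W$. So validity is a monadic second-order sentence
about $(\V,<)$. Coding $\infty$ by $0$ and $n$ by $n+1$, it can be decided by
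B\"uchi's theorem that the monadic second-order theory of $(\mathbb{N},<)$ is
decidable~\cite{Buchi}.

Otherwise, suppose first that $\sigma$ has two letters. Use their diagonals as
$P$ and $E$ in the relativisation of the sentence from part 1 or 2 of
Thm.~\ref{thm:hard}. It remains to treat $k\ge2$ with one letter $R$ of arity at
least two. In $\varphi_\Mach^E$ substitute $R(x,\ldots,x)$ for $Px$ and
$\exists y\,R(x,y,\ldots,y)$ for $Ex$, and symmetrically for $Py$ and $Ey$. This
preserves validity. We recover the structure of Lem.~\ref{lem:accept} by setting
$R(d,\ldots,d)=d$ and $R(d,d',\ldots,d')=f(d)$ for $d'\ne d$. \qed
\end{proof}

Our simulation has consequences outside $\trees$. Dummett's predicate logic QLC
is the logic of linear Kripke frames with expanding domains. For a closed set
$V\subseteq[0,1]$ containing $0$ and $1$, the first-order \emph{G\"odel logic}
$\mathrm{G}_V$ is defined as in Def.~\ref{def:structure}, with $V$ in place of
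$\V$ and without modalities or propositional quantifiers. When $V$ is isomorphic
to $\V$ it is called $\Gup$.

\begin{corollary}\label{cor:other}
Consider positive sentences with two individual variables.
\begin{enumerate}
\item With one unary letter, every logic between intuitionistic predicate logic
and the logic of finite linear Kripke frames is undecidable. This includes QLC.
\item With two unary letters, $\mathrm{G}_V$ is undecidable for every infinite
$V$, and $\Gup$ is $\Pi^0_1$-hard. With one unary letter $\Gup$ is decidable.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\Mach$ rejects, then by Lem.~\ref{lem:run} the logics in 1 contain
$\varphi_\Mach$, and those in 2 contain $\varphi_\Mach^E$. Suppose $\Mach$
accepts. The structure of Lem.~\ref{lem:accept} gives a Kripke countermodel for
$\varphi_\Mach$ on the worlds $1,\ldots,N+1$. Its domains
$\{d\mid f(d)\ge j\}$ are non-empty, as $f(0)=\infty$. That structure is finite,
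so it can also be copied into any infinite $V$, where it refutes
$\varphi_\Mach^E$. Thus each logic separates the rejecting machines from the
accepting ones, and is undecidable. The claims about $\Gup$ follow from
Lems.~\ref{lem:rel}, \ref{lem:run} and~\ref{lem:accept} and
Thm.~\ref{thm:constant}. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}

The calculus of Clouston and Gor\'e~\cite{CG} has no labels, and its axioms are
recognised by inspection. Ours gives up both features. In return it has linear
depth and at most two premises per rule, and it handles $\Box$ and quantifiers.
Fiorino~\cite{Fiorino} obtains linear depth for propositional Dummett logic,
without modalities. Later terminating calculi for the strong L\"ob
axiom~\cite{GI,SGGI} treat propositional logic without linearity.

Our static rules draw on three known ideas from many-valued deduction: the
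sequents of relations of Baaz and Ferm\"uller~\cite{BF}, H\"ahnle's tableaux
with fresh variables and arithmetic constraints~\cite{Hahnle}, and
Larchey-Wendling's use of cycles in graphs~\cite{LW}. On truth values $\Box$ is
the projection $\triangle$ familiar from G\"odel logic. The proof of
Thm.~\ref{thm:omega} is the usual search tree argument for an $\omega$-rule.

Baaz, Ciabattoni and Zach~\cite{BCZ} study propositional quantifiers over $\V$,
without $\Box$. They prove decidability, both by reduction to B\"uchi's theorem
and by quantifier elimination, and give a Hilbert system. They define $\nxt z$
as $\forall p(p\lor(p\to z))$, and our $S$ is this formula with $p$ restricted
to the values of $P$. For this fragment we add $\Box$, a cut-free calculus and
the exact complexity. Lem.~\ref{lem:test} follows the test point method of
Ferrante and Rackoff~\cite{FR}, whose bounds for linear orders offer another
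route to membership in PSPACE.

Caicedo et al~\cite{CMRR,CMRT} prove coNP-completeness for one-variable
fragments of G\"odel logics and of intermediate logics of linear frames. They
too expand a finite description into an infinite countermodel. Their connectives
are determined by the relative order of their arguments. This is not so for
$\nxt$, which detects distances, and that is why Thm.~\ref{thm:onevar} needs a
gap of controlled width.

Full first-order $\Gup$ is known not to be recursively enumerable~\cite{BPZ}.
What is new in Sec.~\ref{sec:limits} is the exact location of the boundary.
Baaz, Ciabattoni and Ferm\"uller~\cite{BCF} proved the monadic fragments of all
infinite-valued G\"odel logics undecidable, except for $\Gup$, which they left
open. We know of no later solution. Cor.~\ref{cor:other} settles this case, with
the fewest possible letters and variables. Rybakov and Shkatov~\cite{RS} proved
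intuitionistic logic undecidable with two variables and one unary letter, by a
method that needs branching frames. Rybakov~\cite{Rybakov} proved the
two-variable fragment of QLC undecidable, using a binary letter and infinitely
many unary ones. Cor.~\ref{cor:other} reduces this signature to a single unary
letter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

The propositional theorem of Clouston and Gor\'e extends to the box together
with either one individual variable or arbitrary propositional quantification.
Among the fragments $\Lang(\sigma,k,l)$, having an effective complete proof
system is the same as being decidable, and $\SQ$ serves for all the decidable
ones. A prover for later that handles more must be incomplete, or must restrict
formulae in some other way than by counting variables and letters.

Our classification does not cover function symbols. Nor have we determined the
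exact complexity when the number of bound propositional variables is fixed and
positive. It would also be of interest to find a calculus without labels for the
two decidable fragments, and to carry out the same classification for models
indexed by larger ordinals.

\end{document}
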